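\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Eigenbranches of a shrinking slit]
{A short proof that the eigenbranches of a shrinking slit converge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hillairet and Judge proved that, when a slit in a planar domain shrinks
to a point, every real-analytic branch of Laplace eigenvalues converges
to an eigenvalue of the domain without the slit. We give a short,
self-contained proof. It rests on one differential inequality that holds
uniformly over the whole spectrum, and it needs neither Mathieu
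functions nor a bootstrap.
\end{abstract}

\maketitle


\section{Introduction}

This note concerns the spectrum of a domain from which a shrinking
segment has been removed. Fix a bounded open set $\Omega \subset \R^2$
with Lipschitz boundary, and let $\Sigma_t$ be the closed horizontal
segment of length $2t$ centered at a fixed point of $\Omega$. On
$\Sigma_t$ we impose the Dirichlet or the Neumann condition, and on
$\partial\Omega$ a fixed Dirichlet, Neumann, or mixed condition. Our
purpose is to give a simple proof of the main theorem of \cite{HJ}.

\begin{thm}[Hillairet--Judge] \label{Main}
Every real-analytic eigenvalue branch $E_t$ of the Laplacian on
$\Omega \setminus \Sigma_t$ has a finite limit as $t$ tends to $0$, and
this limit is an eigenvalue of the Laplacian on $\Omega$.
\end{thm}

The difficulty is that branches may cross, and so a branch could escape
to infinity even though each ordered eigenvalue converges. This does
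happen if the slit is replaced by a circle of radius $t$, because the
enclosed disc contributes branches proportional to $t^{-2}$.

Following Wolpert \cite{Wol} and Judge \cite{Jud}, Hillairet and Judge
rule out such an escape by bounding the logarithmic derivative of $E_t$
from below. They expand the eigenfunction in Mathieu functions and
estimate the zero mode and the other modes separately. Their argument
has three rounds, each relying on the one before: they bound $t^2E_t$,
then $t^{2k}E_t$ for some $k<1$, and finally $E_t$. We know of no other
proof. Asymptotic expansions for small or thin holes, such as those of
\cite{GI} and \cite{FLO}, describe the spectrum near a given limiting
eigenvalue and do not address escape.

We keep the idea of bounding the logarithmic derivative, but we obtain
the bound in one step, with no prior information about $E_t$. A dot
denotes $d/dt$.

\begin{thm} \label{Derivative}
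Suppose that $\Omega$ contains the closed unit disc about the center of
the slit, and let $0<t<1/4$. If the slit is Dirichlet, then every
differentiable eigenvalue branch satisfies $\dot E_t \geq 0$. If the
slit is Neumann, then every such branch satisfies
\[  \dot E_t~ \geq~ -\,C\, t^{-1/2}\, (1+E_t),  \]
where $C$ is an absolute constant.
\end{thm}

Since $t^{-1/2}$ is integrable, the convergence of $E_t$ follows at
once. To prove Theorem \ref{Derivative}, we express $\dot E_t$ through
the coefficients $\gamma_\pm$ of the singularities of a normalized
eigenfunction at the two tips. This settles the Dirichlet case. In the
Neumann case we let $v$ be the odd part of the eigenfunction with respect
to the line $y=0$ of the slit, suitably cut off, and we show that
\[
 -\dot E_t~ =~ 2\pi \left( |\gamma_+|^2 + |\gamma_-|^2 \right)~
 \leq~ \frac{15}{t} \int_{0<y<t} v_y^2~
 \leq~ C\, t^{-1/2}\, (1+E_t).
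\]
The point is to use only the derivative normal to the slit. Each of the
two inequalities then reduces to an ordinary differential equation with
constant coefficients, and to an estimate for it that does not depend on
the frequency.

The equality above is the eigenvalue version of Irwin's formula for the
energy released by a growing crack \cite{Irw}. We derive it in the
classical way, by a domain variation and a contour integral \cite{Rice},
\cite{DD}. See also \cite{DH} for the variation of eigenvalues on
singular domains. Reading off a singular coefficient from an angular mode
is standard as well \cite{Gri}. The use of the Fourier transform along a
flat crack to obtain frequency-explicit estimates is borrowed from the
work of Ha-Duong \cite{HD} and of Chandler-Wilde and Hewett \cite{CH} on
scattering by screens. The general link between limits of branches and
non-concentration of eigenfunctions is discussed in \cite{Hil}. We use no
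result from these papers or from \cite{HJ}. The proof requires only
elliptic regularity, Plancherel's theorem, and basic facts about Sobolev
spaces.

The note is arranged as follows. In \S \ref{SecProblem} we set up the
eigenvalue problem and define $\gamma_\pm$. In \S \ref{SecBounded} we
show that a finite limit of eigenvalues is an eigenvalue of $\Omega$. In
\S \ref{SecVariation} we prove the equality displayed above, and in
\S \ref{SecEstimates} the two inequalities. In \S \ref{SecLimits} we
deduce the theorems.


\section{Eigenfunctions of the slit domain} \label{SecProblem}

\subsection{Boundary conditions and branches}

After a translation and a dilation, we may suppose that
$\Sigma_t=[-t,t]\times\{0\}$ and that $\Omega$ contains the closure of the
unit disc $B$. We take $0<t<1/4$ and write
$\Omega_t=\Omega\setminus\Sigma_t$. Fix $\chi \in C_c^\infty(B)$ that
equals $1$ on the disc of radius $1/2$. Eigenfunctions are taken to be
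real, and $\|\cdot\|$ is the $L^2$ norm.

The condition on $\partial\Omega$ is specified by a closed subspace $\Hs$
with $H^1_0(\Omega)\subset\Hs\subset H^1(\Omega)$. For a Neumann slit, set
\[  \Hs_t~ =~ \{ u \in H^1(\Omega_t)~ |~ (1-\chi)u \in \Hs \}. \]
For a Dirichlet slit, we require in addition that the traces of $u$ on
both sides of $\Sigma_t$ vanish. A nonzero $u\in\Hs_t$ is an eigenfunction
with eigenvalue $E$ if
\begin{equation} \label{Weak}
  \int \nabla u \cdot \nabla \varphi~ =~ E \int u\, \varphi
\end{equation}
for every $\varphi \in \Hs_t$. The eigenfunctions of $\Omega$ are defined
in the same way, with $\Hs$ in place of $\Hs_t$. We call $u$
{\em normalized} if $\|u\|=1$, in which case $\|\nabla u\|^2=E$.

The upper half of $B$, the lower half of $B$, and
$\Omega\setminus\overline B$ are Lipschitz open sets that avoid the slit
and cover $\Omega$ up to a null set. By Rellich's theorem, the embedding
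$H^1(\Omega_t)\subset L^2(\Omega)$ is therefore compact.

\begin{defn}
An {\em eigenbranch} is a differentiable function $t\mapsto E_t$ on an
interval $(0,t_0)$ such that each $E_t$ is an eigenvalue of $\Omega_t$.
\end{defn}

Real-analytic branches are a special case. We will not need
analyticity, nor a continuous choice of eigenfunctions.

\subsection{The singularity at a tip}

An eigenfunction $u$ is smooth in $\Omega_t$ and, by reflection, up to
each side of the slit away from the tips. Near the right tip we write
\[  z~ =~ (x-t)+iy~ =~ re^{i\theta}, \qquad 0<r<t, \quad |\theta|<\pi. \]

\begin{lem} \label{Tip}
Near the right tip, $u$ is bounded and
\begin{equation} \label{Expansion}
   u_x - i u_y~ =~ \gamma_+\, z^{-1/2}~ +~ O(1).
\end{equation}
The constant $\gamma_+$ is real for a Dirichlet slit and purely imaginary
for a Neumann slit.
\end{lem}

\begin{proof}
Put $z=\zeta^2$, and regard $u$ as a function $U$ of
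$\zeta=\zeta_1+i\zeta_2$ on the half-disc $\zeta_1>0$, $|\zeta|^2<t$. The
Dirichlet integral is conformally invariant. Hence $U$ is an $H^1$ weak
solution of $-\Delta U=4E|\zeta|^2U$, with the Dirichlet (resp.\ Neumann)
condition on $\zeta_1=0$. Its odd (resp.\ even) extension solves the same
equation on the whole disc and so is smooth. Since
\[ u_x-iu_y~ =~ \frac{U_{\zeta_1}-iU_{\zeta_2}}{2\zeta}, \]
we obtain (\ref{Expansion}) with
$2\gamma_+=U_{\zeta_1}(0)-iU_{\zeta_2}(0)$. Finally, $U_{\zeta_2}(0)=0$ in
the Dirichlet case and $U_{\zeta_1}(0)=0$ in the Neumann case.
\end{proof}

The lemma is local, and so it also applies to $u(-x,y)$. We denote the
resulting constant, which describes $u$ at the left tip, by $\gamma_-$.


\section{Finite limits of eigenvalues} \label{SecBounded}

The next statement is also in \cite[\S 3]{HJ}. We prove it by the usual
weak compactness argument.

\begin{prop} \label{Limit}
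Let $t_n \to 0$, and let $u_n$ be a normalized eigenfunction of
$\Omega_{t_n}$ with eigenvalue $E_n$. If $E_n\to E<\infty$, then a
subsequence of $u_n$ converges in $L^2(\Omega)$ to a normalized
eigenfunction of $\Omega$ with eigenvalue $E$.
\end{prop}

\begin{proof}
The sequence is bounded in $H^1(\Omega\setminus\Sigma_{1/4})$. Along a
subsequence, $u_n\to u$ strongly and $\nabla u_n\to g$ weakly in
$L^2(\Omega)$. Then $\|u\|=1$, we have $\nabla u=g$ on
$\Omega\setminus\{0\}$, and $(1-\chi)u\in\Hs$. If $\varphi\in\Hs$ vanishes
near $0$, then $\varphi\in\Hs_{t_n}$ for large $n$, and hence
\begin{equation} \label{WeakLimit}
   \int g\cdot\nabla\varphi~ =~ E\int u\,\varphi .
\end{equation}

It remains to remove the origin. For small $\delta>0$, let $\eta_\delta$ be
the continuous radial function that is $0$ on the disc of radius $\delta^2$,
is $1$ outside the disc of radius $\delta$, and is affine in the logarithm
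of the radius in between. Then
$\|\nabla\eta_\delta\|^2=2\pi/|\log\delta|$, and so
$\eta_\delta\varphi\to\varphi$ in $H^1$ for each
$\varphi\in C_c^\infty(\Omega)$. Testing the identity $\nabla u=g$ against
$\eta_\delta\varphi$ shows that it holds on all of $\Omega$. Thus
$\chi u\in H^1_0(\Omega)$ and $u\in\Hs$. In the same way,
(\ref{WeakLimit}) extends to $C_c^\infty(\Omega)$, and hence to
$H^1_0(\Omega)$. Writing $\varphi=\chi\varphi+(1-\chi)\varphi$, we see that
it holds for every $\varphi\in\Hs$.
\end{proof}


\section{The variational formula} \label{SecVariation}

\begin{prop} \label{Variation}
Let $E_t$ be an eigenbranch. For each $t$, there is a normalized
eigenfunction $u$ with eigenvalue $E_t$ such that
\[   \dot E_t~ =~ 2\pi \left( \gamma_+^2 + \gamma_-^2 \right). \]
\end{prop}

\begin{proof}
Fix $t$, and choose $a\in C_c^\infty(B)$ equal to $\pm1$ near $(\pm t,0)$.
For small $\ep$, the diffeomorphism $(x,y)\mapsto(x+\ep a(x,y),\,y)$ carries
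$\Omega_t$ onto $\Omega_{t+\ep}$ and identifies $\Hs_{t+\ep}$ with $\Hs_t$.
Its Jacobian is $J=1+\ep a_x$, and it pulls the form
$\int(|\nabla\varphi|^2-E_{t+\ep}\,\varphi^2)$ back to
\[
 b_\ep(\varphi,\varphi)~ =~ \int_{\Omega_t} \left(
   \frac{1+\ep^2a_y^2}{J}\,\varphi_x^2 - 2\ep a_y\,\varphi_x\varphi_y
   + J\varphi_y^2 - E_{t+\ep}\,J\varphi^2 \right).
\]
Let $u_\ep\in\Hs_t$ be the pull-back of a normalized eigenfunction with
eigenvalue $E_{t+\ep}$, so that $b_\ep(u_\ep,\cdot)=0$. The $u_\ep$ are
bounded in $\Hs_t$. Along some sequence $\ep\to0$, they converge weakly in
$\Hs_t$ and strongly in $L^2$ to a function $u$ with $\|u\|=1$ and
$b_0(u,\cdot)=0$. Thus $u$ is a normalized eigenfunction with eigenvalue
$E=E_t$, and
\[  \ep^{-1}(b_\ep-b_0)(u_\ep,u)~ =~ 0. \]
The coefficients of $\ep^{-1}(b_\ep-b_0)$ converge uniformly. Passing to
the limit gives
\[
  \dot E_t~ =~ \int_{\Omega_t} \nabla a\cdot T, \qquad \text{where} \quad
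  T~ =~ \left( u_y^2-u_x^2-Eu^2,~ -2u_xu_y \right).
\]

We have $\dv T=-2u_x(\Delta u+Eu)=0$. Moreover, under either boundary
condition, the normal component $-2u_xu_y$ of $T$ vanishes on both sides of
the slit. By the divergence theorem, $\dot E_t$ equals the integral of
$-a\,T\cdot\nu$ over the two circles of small radius $r$ about the tips,
where $\nu$ is the unit normal pointing away from the tip. On the right
circle $a=1$, and Lemma \ref{Tip} gives
\[
  -T\cdot\nu~ =~ \re\left( (u_x-iu_y)^2e^{i\theta} \right)+Eu^2\cos\theta~
  =~ \gamma_+^2\, r^{-1}+O(r^{-1/2}).
\]
The contribution of this circle therefore tends to $2\pi\gamma_+^2$ as
$r\to0$. The reflection $x\mapsto-x$ changes the sign of $T\cdot\nu$, and
$a=-1$ on the left circle. Hence the contribution of the left circle tends
to $2\pi\gamma_-^2$.
\end{proof}


\section{Two estimates for the normal derivative} \label{SecEstimates}

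In this section the slit is Neumann, and $u$ is a normalized eigenfunction
of $\Omega_t$ with eigenvalue $E$. On the half-plane $y>0$ define
\[
   v(x,y)~ =~ \chi(x,y)\cdot\big( u(x,y)-u(x,-y) \big),
   \qquad f~ =~ -\Delta v-Ev,
\]
both extended by zero outside $B$. Each term of $f$ contains a derivative
of $\chi$ and at most one derivative of $u$. Hence
\begin{equation} \label{Norms}
   \|f\|^2+\|\nabla v\|^2~ \leq~ C\,(1+E).
\end{equation}
Here and below, $C$ denotes a constant that depends only on the fixed
function $\chi$. Since $u$ is continuous off the slit and satisfies the
Neumann condition on it,
\begin{equation} \label{Mixed}
   v(x,0)=0 \ \text{ for } |x|>t, \qquad\quad
   v_y(x,0)=0 \ \text{ for } |x|<t.
\end{equation}
Let $S=\R\times(0,t)$.

\subsection{From the tips to the strip}

\begin{lem} \label{TipToStrip}
We have
\[ 2\pi\left( |\gamma_+|^2+|\gamma_-|^2 \right)~
   \leq~ \frac{15}{t}\int_S v_y^2 . \]
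\end{lem}

\begin{proof}
In polar coordinates about the right tip, define for $0<r<t$
\[
  F(r)~ =~ \sqrt r\int_{-\pi}^{\pi} u_y\cos(\theta/2)\,d\theta~
       =~ \sqrt r\int_0^{\pi} v_y\cos(\theta/2)\,d\theta .
\]
The function $u_y$ satisfies $\Delta u_y+Eu_y=0$, and both $u_y$ and
$\cos(\theta/2)$ vanish at $\theta=\pm\pi$. Integrating by parts twice in
$\theta$, we find that $W=F/\sqrt r$ satisfies $W''+W'/r-W/(4r^2)+EW=0$.
In other words,
\[  F''+EF~ =~ 0 . \]
It follows that $F$ extends to $r=0$ and that
$F(0)=2\cos(r\sqrt E)\,F(r)-F(2r)$ for $0<r<t/2$. Thus, whatever the value
of $E$,
\[  F(0)^2~ \leq~ 5\left( F(r)^2+F(2r)^2 \right). \]
Since $\gamma_+$ is imaginary, (\ref{Expansion}) gives
$u_y=i\gamma_+r^{-1/2}\cos(\theta/2)+O(1)$, and so $|F(0)|=\pi|\gamma_+|$.
By averaging over $0<r<t/2$ and applying the Cauchy--Schwarz inequality in
$\theta$, we obtain
\[
  \pi^2|\gamma_+|^2~ \leq~ \frac{15}{t}\int_0^t F^2\,dr~ \leq~
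  \frac{15}{t}\cdot\frac{\pi}{2}\int_0^t\!\!\int_0^\pi v_y^2~ r\,d\theta\,dr .
\]
The same estimate holds at the left tip, and the two half-discs of radius
$t$ are disjoint subsets of $S$.
\end{proof}

\subsection{Non-concentration in the strip}

\begin{lem} \label{Strip}
We have
\[ \int_S v_y^2~ \leq~ C\,\sqrt t\,(1+E). \]
\end{lem}

\begin{proof}
Let $\hat v(\xi,y)$ be the unitary Fourier transform of $v$ in $x$. It is
smooth for $y>0$, it vanishes for $y\geq1$, and
\[  -\hat v_{yy}+(\xi^2-E)\,\hat v~ =~ \hat f . \]
Set $\lambda=\sqrt{\max(\xi^2-E,\,0)}$, and let
\[
  K(s)~ =~ \begin{cases}
      e^{-\lambda s} & \text{if } \xi^2\geq E, \\
      \cos\big( s\sqrt{E-\xi^2} \big) & \text{if } \xi^2<E .
           \end{cases}
\]
In both cases $K''=(\xi^2-E)K$, $K(0)=1$, $K'(0)=-\lambda$, and $|K|\leq1$
on $[0,\infty)$. Two integrations by parts give, for $0<y<1$,
\[
  (\hat v_y+\lambda\hat v)(\xi,y)~ =~ \int_y^1 K(s-y)\,\hat f(\xi,s)\,ds .
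\]
Therefore
\begin{equation} \label{Key}
  |\hat v_y+\lambda\hat v|~ \leq~ G(\xi)~ :=~
  \left( \int_0^1|\hat f(\xi,s)|^2\,ds \right)^{1/2},
\end{equation}
and $\|G\|=\|f\|$. Squaring (\ref{Key}), and multiplying (\ref{Key}) by
$|\hat v|$, we find respectively that
\[
  |\hat v_y|^2~ \leq~ G^2-\lambda\,\partial_y|\hat v|^2
  \qquad\text{and}\qquad
  \lambda|\hat v|^2~ \leq~ G\,|\hat v|-\re\left( \hat v_y\overline{\hat v} \right).
\]
Let $0<\delta<t$. Integrate the first inequality over $\delta<y<t$, discard
the nonpositive term at $y=t$, and apply the second inequality at
$y=\delta$. After integrating in $\xi$, Plancherel's theorem gives
\[
  \int_\delta^t\!\!\int_\R v_y^2\,dx\,dy~ \leq~
  t\,\|f\|^2+\|f\|\,\|v(\cdot,\delta)\|-\int_\R (v\,v_y)(x,\delta)\,dx .
\]
By Lemma \ref{Tip}, $v$ is bounded and
$v_y=O(|x-t|^{-1/2}+|x+t|^{-1/2})$ uniformly in $y$. So dominated
convergence applies as $\delta\to0$, and the last integral tends to zero by
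(\ref{Mixed}). Hence
\begin{equation} \label{Almost}
  \int_S v_y^2~ \leq~ t\,\|f\|^2+\|f\|\,\|v(\cdot,0)\| .
\end{equation}

The function $v(\cdot,0)$ is supported in $[-t,t]$. For $0<r<2t$, the upper
semicircle of radius $r$ about the right tip joins $(t-r,0)$ to a point
where $v$ vanishes. Thus
\[
  v(t-r,0)^2~ \leq~ \pi\int_0^\pi v_\theta^2\,d\theta~
  \leq~ 2\pi t\int_0^\pi|\nabla v|^2\,r\,d\theta .
\]
Integration in $r$ gives $\|v(\cdot,0)\|^2\leq2\pi t\,\|\nabla v\|^2$. The
lemma now follows from (\ref{Almost}) and (\ref{Norms}).
\end{proof}


\section{Convergence of eigenbranches} \label{SecLimits}

\begin{proof}[Proof of Theorem \ref{Derivative}]
Let $u$ be the eigenfunction given by Proposition \ref{Variation}. If the
slit is Dirichlet, then $\gamma_\pm$ are real, and so $\dot E_t\geq0$. If
the slit is Neumann, then $\gamma_\pm$ are imaginary, and Lemmas
\ref{TipToStrip} and \ref{Strip} give
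\[
  -\dot E_t~ =~ 2\pi\left( |\gamma_+|^2+|\gamma_-|^2 \right)~
  \leq~ C\,t^{-1/2}\,(1+E_t). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Under either boundary condition, Theorem \ref{Derivative} shows that the
nonnegative function
\[  t~ \longmapsto~ \log(1+E_t)+2C\sqrt t  \]
is nondecreasing for small $t$. It therefore has a finite limit as $t$
decreases to $0$, and so does $E_t$. By Proposition \ref{Limit}, the limit
of $E_t$ is an eigenvalue of $\Omega$.
\end{proof}


\end{document}
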